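\documentclass[fleqn,11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\s}[1]{\slashed{#1}}
\newcommand{\g}{\gamma}
\newcommand{\G}{\mathcal{G}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\MS}{\overline{\mathrm{MS}}}
\allowdisplaybreaks

\title{The twist-four term of $\gamma^*\gamma^*\to\pi^0$
at next-to-leading order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
I calculate the $O(\alpha_s)$ correction to the twist-four term of the
$\gamma^*\gamma^*\to\pi^0$ form factor at equal photon virtualities.
The same coefficient enters the Bjorken sum rule.  Combined with its
analog for scalar and pseudoscalar currents, it gives a ratio of power
corrections in which the twist-four matrix element and its
renormalization scheme drop out.
\end{abstract}

\section{INTRODUCTION}

When two photons of similar large virtuality annihilate into a $\pi^0$,
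the amplitude hardly depends on the shape of the pion distribution
amplitude.  It was therefore proposed as a precision observable of QCD
\cite{DKV,MMP,Diehl}.  The accuracy quoted in \cite{Diehl} was limited
by higher orders in $\alpha_s$ and by power corrections $\Lambda^2/Q^2$.

The leading-twist term has advanced considerably since.  At equal
virtualities its coefficient is that of the Bjorken sum rule, known to
four loops \cite{BCK}.  Two-loop results now exist for arbitrary
virtualities \cite{NNLO}, and three-loop results for one real photon
\cite{N3LO}.

The twist-four term is less developed.  Its coefficient is known at
tree level \cite{NSVVZ,Khod} and its anomalous dimension at one loop
\cite{SV,KUKY}.  Tree-level coefficients are also used to extract the
twist-four parameter $\delta^2$ from lattice data \cite{GMN,Bali}.
One-loop coefficients exist for the twist-three quark-gluon operators
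in $g_2$ \cite{JLOS}, but to my knowledge not for the operator needed
here.

In this paper I obtain that coefficient at equal virtualities.  The
results are stated in Section~\ref{sec:res} and derived in
Sections~\ref{sec:setup} to \ref{sec:scalar}.  Section~\ref{sec:check}
gives checks and numerical estimates.

\section{VIRTUAL PHOTONS AND $Q^2=Q'^2$}
\label{sec:res}

I work in massless QCD, with
$\omega=(Q^2-Q'^2)/(Q^2+Q'^2)$, $a_s=\alpha_s(\mu)/(4\pi)$ and
$L=\ln(Q^2/\mu^2)$.  Let $p$ be the pion momentum and $q$ half the
difference of the photon momenta.  At $\omega=0$ one has
$p\cdot q=p^2=0$.

In the operator product expansion of the two currents, an operator of
spin $j$ enters the form factor with a factor $(p\cdot q)^{j-1}$.  Only
chirally even axial vectors therefore survive.  In dimension three this
is the axial current.  In dimension five total derivatives have
vanishing matrix elements, and the equations of motion leave the single
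operator $\bar\psi\,g\tilde G_{\mu\nu}\g^\nu\psi$ \cite{SV,KUKY}.
Isovector flavor matrices are understood throughout.

Beyond tree level this operator must be defined in $d=4-2\epsilon$
dimensions.  I use Euclidean notation with $P_a=-iD_a$ and
$\G_{ab}=[P_a,P_b]=igG_{ab}$.  The symbol $\g_{ab\ldots}$ is an
antisymmetrized product, and a vector in place of an index denotes
contraction.  A bar projects on the directions $1,2,3$ and a hat on the
remaining
\begin{equation}
n=d-3=1-2\epsilon
\end{equation}
directions.  With $\Sigma=\g_1\g_2\g_3$ and
$\Gamma=\Sigma^{-1}=\g_1\g_3\g_2$, define
\begin{equation}
\label{ops}
A=\bar\psi\Gamma\psi,\qquad
O=-\bar\psi\,\Gamma\bar\g_{ab}P_aP_b\,\psi,\qquad
E=-\bar\psi\,\Gamma\hat\g_{ab}P_aP_b\,\psi .
\end{equation}
Each is the $123$ component of an antisymmetric tensor.  In four
dimensions $A$ and $O=-\frac12\epsilon_{abc}\bar\psi\g_c\G_{ab}\psi$
are the fourth components of the two axial vectors above, and $E$
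vanishes.  The equations of motion give $O+E=\bar\psi\Gamma P^2\psi$.

There are two natural definitions of the twist-four parameter:
\begin{equation}
\delta^2(\mu)=\frac{\langle0|O_{\MS}|\pi\rangle}{\langle0|A|\pi\rangle},
\qquad
\delta_D^2(\mu)=
\frac{\langle0|(\bar\psi\g_4\g_5P^2\psi)_{\MS}|\pi\rangle}
     {\langle0|\bar\psi\g_4\g_5\psi|\pi\rangle}.
\end{equation}
The denominators contain the canonically normalized axial current, and
the second definition uses an anticommuting $\g_5$.  At leading order
both reduce to the parameter of \cite{NSVVZ}.

\subsection{Results: transition form factor}

At equal virtualities the form factor is
\begin{equation}
\label{FF}
F_{\pi\gamma^*}(Q^2,\omega=0)=\frac{\sqrt2f_\pi}{3Q^2}
\left[C_2-\frac89\,C_4\,\frac{\delta^2(\mu)}{Q^2}
+O\Big(\frac{\Lambda^4}{Q^4}\Big)\right],
\end{equation}
where $C_2=1-3C_Fa_s+\ldots$ is the coefficient of \cite{BCK}.  The
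main result of this paper is
\begin{equation}
\label{main}
C_4=1+a_s\Big(\frac{13}{3}C_F-3C_A-\frac83C_FL\Big)+O(a_s^2).
\end{equation}
For three colors this is
$C_4=1-(\frac{29}{36}+\frac89L)\,\alpha_s/\pi$.  The two parameters are
related by
\begin{equation}
\label{conv}
\delta^2=\delta_D^2\Big[1-\frac{11}{6}\,(4C_F-3C_A)\,a_s\Big].
\end{equation}
If $\delta_D^2$ is used in (\ref{FF}), its coefficient is therefore
\begin{equation}
\label{mainD}
C_4^D=1+a_s\Big(-3C_F+\frac52C_A-\frac83C_FL\Big).
\end{equation}
The form factor is even in $\omega$, and its tree-level twist-four term
is known for general $\omega$ \cite{Khod}.  Near the symmetric point,
the uncalculated coefficients at relative order $\Lambda^2/Q^2$ are
thus reduced from $O(\alpha_s)$ to $O(\alpha_s^2,\,\alpha_s\omega^2)$.

\subsection{Results: other correlators}

Wilson coefficients do not depend on the external state.  Hence
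(\ref{main}) also multiplies the spin-one twist-four term of the
Bjorken sum rule, usually denoted by $f_2^{p-n}$.

Lattice determinations of $\delta^2$ also use the nonsinglet correlator
of a scalar and a pseudoscalar current between pion and vacuum
\cite{Bali}.  Its term linear in $p\cdot q$ is proportional to
$f_\pi\,(p\cdot q/Q^2)\,[C_2^S+\frac23C_4^S\,\delta_D^2/Q^2]$.  For
$\MS$ currents I find
\begin{equation}
\label{scalar}
C_2^S=1+a_sC_F(5-6L),\qquad
C_4^S=1+a_s\Big(\frac13C_F+7C_A-\frac{26}{3}C_FL\Big).
\end{equation}
The coefficient $C_2^S$ and the factor $\frac23$ are known from
\cite{Bali}, whereas the correction in $C_4^S$ is new.

Let $r_V$ and $r_S$ be the ratios of the twist-four to the twist-two
term in the form factor and in this correlator.  Then
\begin{equation}
\label{ratio}
\frac{r_V}{r_S}
=-\frac43\Big[1+a_s\Big(\frac{14}{3}C_F-\frac92C_A\Big)\Big]
=-\frac43\Big[1-\frac{131}{72}\frac{\alpha_s}{\pi}\Big]
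\end{equation}
up to $O(\alpha_s^2)$.  This \emph{prediction} contains no hadronic
parameter.  It does not depend on how the twist-four operator or the
currents are renormalized.

\section{EXPANSION IN A BACKGROUND FIELD}
\label{sec:setup}

Bare Wilson coefficients are obtained by expanding the graphs in the
soft momenta and fields before integration \cite{GLT}.  I do this in
the background Feynman gauge \cite{SV,Abbott}.  Take $q$ as the unit
vector along axis 3, the photon polarizations along axes 1 and 2, and
$\tr1=1$.  The crossed graphs only double the result.

\subsection{Projection and tree level}

The coefficients of $O$ and $E$ are isolated by the replacement
\begin{equation}
\bar\psi XP_aP_b\psi\ \to\ \langle XP_aP_b\rangle=\tr[XM_{ab}],
\end{equation}
where $M_{ab}$ is $O(d)$ covariant and linear in $\Sigma$.  There are
five such structures: $\delta_{ab}\Sigma$, $\g_a\Sigma\g_b$,
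$\g_b\Sigma\g_a$, $\g_{ab}\Sigma$ and $\Sigma\g_{ab}$.  The equations
of motion require $\g_bM_{ab}=M_{ab}\g_a=0$.  Since $\Sigma$ commutes
with $\bar\g_a$ and anticommutes with $\hat\g_a$, the general solution
is
\begin{align}
M_{ab}&=\big[(y+2z)\bar\delta_{ab}+y\hat\delta_{ab}
 -z(\bar\g_a\hat\g_b+\bar\g_b\hat\g_a)
 +u\bar\g_{ab}+v\hat\g_{ab}\big]\Sigma,\nonumber\\
y&=3z+(n-1)v,\qquad 2u=(n+5)z+(n-1)v.
\label{M}
\end{align}
Its two free parameters correspond to $\langle O\rangle=6u$ and
$\langle E\rangle=n(n-1)v$.

The handbag graph is $\bar\psi\g_1S(q)\g_2\psi$ with
$S(k)=(\s k+\s P)^{-1}$.  Here $S(q)=\g_3+S_1+S_2+\ldots$ with
\begin{equation}
S_1=-\g_3\s P\g_3,\qquad
S_2=\g_3(4P_3^2-P^2)-\{\s P,P_3\}-\g_{3ab}P_aP_b .
\end{equation}
From (\ref{M}) one finds
\begin{align}
\langle\Gamma P_3^2\rangle&=y+2z,&
\langle\Gamma P^2\rangle&=6u+\langle E\rangle,\nonumber\\
\langle\g_1\{\s P,P_3\}\g_2\rangle&=4u,&
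\langle\g_1\g_{3ab}\g_2P_aP_b\rangle&=2u-\langle E\rangle,
\label{basic}
\end{align}
and therefore
\begin{equation}
\label{tree}
t\equiv\langle\g_1S_2\g_2\rangle=4(y+2z)-12u
=-\frac{6n+10}{3(n+5)}\,\langle O\rangle+\frac{4}{n+5}\,\langle E\rangle .
\end{equation}
At $n=1$ the handbag graph is $A-\frac89O+\frac23E$, which reproduces
the known factor $-\frac89$.

At one loop only the coefficient of $O$ is needed.  For the loop graphs
I therefore set $v=0$ and $z=1$, so that $u=(n+5)/2$ and $t=-6n-10$.
With $\kappa=k^2$ one then has
\begin{align}
\tfrac12(M_{ab}-M_{ba})&=-u\,\epsilon_{abc}\g_c,&
(4k_ak_b-\kappa\delta_{ab})M_{ab}&=4\s k\Sigma\s k+(1-3n)\kappa\Sigma,
\nonumber\\
\langle\g_1S_1\g_2P_3\rangle&=n-5,&
\langle\g_1S_1\g_3P_2\rangle&=-2(n+5).
\label{rules}
\end{align}
The indices of $\epsilon_{abc}$ run over $1,2,3$.  I will also use
$\epsilon_{abc}\g_{kab}=2(k_c+\hat{\s k}\g_c)\Sigma$, and
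$\g_\alpha X\g_\alpha=(-1)^r(d-2r)X$ for an antisymmetrized product $X$
of $r$ matrices.

\subsection{Color factors and integrals}

Closed quark loops do not contribute at this order, by isospin and
charge conjugation.  This leaves the box graph $B$, two equal vertex
graphs $V$ and the self-energy graph $U$.  With $l=k+q$ their Dirac
strings are
\begin{align}
B&:\quad\g_\alpha S(k)\g_1S(l)\g_2S(k)\g_\beta,\nonumber\\
V&:\quad\g_1S(q)\g_\alpha S(l)\g_2S(k)\g_\beta,\nonumber\\
U&:\quad\g_1S(q)\g_\alpha S(l)\g_\beta S(q)\g_2 .
\end{align}
Each is multiplied by $g^2$ and by the gluon propagator, the inverse of
$P^2\delta_{\alpha\beta}+2\G_{\alpha\beta}$ in the adjoint
representation.

To first order in the field strength, each propagator is a straight
Wilson line times the sum of a free term and a spin term.  Deforming
the quark Wilson lines of the loop onto that of the gluon splits each
graph $X$ into three parts:
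\begin{equation}
\label{color}
C_FX_s+\big(C_F-\tfrac12C_A\big)X_q+\tfrac12C_AX_g .
\end{equation}
\begin{itemize}
\item $X_s$ has a single straight Wilson line, which amounts to
symmetric ordering of the $P_a$.  The quark propagators in the loop are
free, and the gluon propagator becomes
$1/\kappa+2k\cdot P/\kappa^2+(4(k\cdot P)^2-\kappa P^2)/\kappa^3$.
The factors $S(q)$ outside the loop keep their position.
\item $X_q$ contains the enclosed flux and the quark spin terms, which
stand between the two color matrices.  It is the part antisymmetric in
$P_aP_b$ from the quark propagators in the loop, with gluon propagator
$1/\kappa$.  One propagator gives $-\g_{kab}/\kappa^2$, and an ordered
pair gives $\partial_aS\cdots\partial_bS$.
\item $X_g$ has free quark propagators and the gluon spin term
$-2\G_{\alpha\beta}/\kappa^2$.
\end{itemize}

I normalize the loop integrals as
\begin{equation}
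\label{norm}
g^2\!\int\!\frac{d^dk}{(2\pi)^d}\frac{f(k)}{l^2}
=a_s\Big(\frac1\epsilon+2-L+O(\epsilon)\Big)I[f],\qquad I[1/\kappa]=1 .
\end{equation}
A second power of $l^2$ is removed by partial integration,
$I[l_cf/l^2]=\frac12I[\partial_cf]$.  After this one may set $l^2=0$
in $f$, since the omitted integrals are scaleless.  With
$\lambda=1-\kappa$ this gives
\begin{equation}
l_3=-k\cdot l=\frac\lambda2,\qquad k_3=\frac\lambda2-1,\qquad
k_i^2\to\tau=-\frac{\lambda^2}{4(n+2)}\quad(i\ne3).
\end{equation}
The standard one-loop formula then becomes
\begin{equation}
\label{master}
I[\lambda^j/\kappa^m]=(-1)^{m-1}\binom{n+j}{m-1},
\end{equation}
which evaluates every integral below.  For instance,
\begin{equation}
\label{K}
I\Big[\frac{l_ak_b}{\kappa^2l^2}\Big]
=\frac{1-n}{4}\,\big[\delta_{ab}+(n-3)q_aq_b\big].
\end{equation}

\section{ONE-LOOP GRAPHS}
\label{sec:loop}

\subsection{Box}

Let $Y=\g_1\s l\g_2$.  Then $\tr[Y\Sigma]=\lambda/2$ and
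\begin{equation}
h\equiv\tr[\s kY\s k\Sigma]=\tfrac12\kappa\lambda-2n\tau,\qquad
I[h/\kappa^4]=\tfrac1{12}\,n(n+1)(3-n).
\end{equation}
The rules (\ref{rules}) give
\begin{align}
B_s&=(3-n)\,I\Big[\frac{2\kappa\lambda+(1-3n)h}{\kappa^4}\Big]
    =\tfrac1{12}\,n(n+1)(3-n)(3n^2-10n+15),\nonumber\\
B_g&=24u\,I[h/\kappa^4]=2u\,n(n+1)(3-n).
\end{align}
In the flux terms of $B_q$ I remove the derivative from $\s l/l^2$ by
parts.  The coefficient of $P_aP_b$ under $I$, between the two gluon
vertices, is then
\begin{equation}
-\frac{\g_{kab}Y\s k+\s kY\g_{kab}}{\kappa^4}
+\frac{4k_b\g_aY\s k+4k_a\s kY\g_b-\kappa\g_aY\g_b}{\kappa^4}
-\frac{\s k\g_1\g_{lab}\g_2\s k}{\kappa^3l^2}.
\end{equation}
It is to be traced with $u(n+1)\epsilon_{abc}\g_c$.  Apart from the
factor $u(n+1)$, the three terms give
$(2\kappa\lambda-8h)/\kappa^4$, $(\kappa\lambda+8h)/\kappa^4$ and
$2l_c(2k_ck_3-\kappa\delta_{c3})/(\kappa^3l^2)$.  Partial integration
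turns the last one into $2nk_3/\kappa^3$, so that
\begin{equation}
B_q=u(n+1)\,I\Big[\frac{3\lambda+2nk_3}{\kappa^3}\Big]
   =\tfrac12u\,n(n+1)(3+6n-n^2).
\end{equation}

\subsection{Vertex}

The numerator of the subgraph is
\begin{equation}
R=\g_\alpha\s l\g_2\s k\g_\alpha
 =-(n+1)\big[k_2(\s k+\s l)+\tfrac12\lambda\g_2\big]+(3-n)\g_{32k}.
\end{equation}
Define also $w=\tr[\g_2\s l\g_2\s k]=2\tau+\lambda/2$, for which
$I[w/\kappa^2]=-n/2$ and $I[w/\kappa^3]=(n^2-1)/4$.  At zeroth and
first order in $P$ the subgraph is
\begin{align}
I[R/\kappa^2]&=\tfrac12n(n+1)\g_2,\nonumber\\
I[2R\,k\cdot P/\kappa^3]&=\tfrac14(n+1)
 \big[2\g_3P_2+(n^2-2n-1)\g_2P_3-(3-n)\g_{32b}P_b\big].
\end{align}
Acting on $\psi$ one has $\g_{32b}P_b=\g_2P_3-\g_3P_2$.  These two
terms multiply $S_2$ and $S_1$, respectively.  The second-order term
gives
\begin{equation}
I\Big[\frac{-(5-3n)(n+1)\kappa w+8n\tau\,[(n-1)\lambda+3-n]}{\kappa^4}\Big].
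\end{equation}
Adding the three contributions in this order, one obtains
\begin{equation}
\frac{V_s}{n+1}=-n(3n+5)-\frac{(5-n)(n^2+n+6)}{4}
-\frac{(5-3n)(n^2-1)}{4}+\frac{n(5n-3)}{3}.
\end{equation}

For $V_q$ the coefficient of $P_aP_b$ under $I$, with the flux term
again integrated by parts, is
\begin{equation}
\frac{\s l\g_2(2k_a\g_b-\g_{kab})}{\kappa^3}
-\frac{\g_{lab}\g_2\s k}{\kappa^2l^2}.
\end{equation}
It is to be traced with $-u\,\epsilon_{abc}H_c$, where
$H_c=\g_\alpha\g_c\g_1\g_3\g_\alpha
=-(n+1)\g_c\g_1\g_3-4\delta_{c2}\Sigma$.  The first term gives
\begin{equation}
-u\,I\Big[\frac{-2(n+1)w+8n(1-n)\tau+4\lambda}{\kappa^3}\Big]
=-\tfrac12u(n+1)^3 .
\end{equation}
The second involves the diagonal tensor (\ref{K}).  If $l=k$ is a unit
vector along axis 1, 2, 3 or a hatted axis, then
$\epsilon_{abc}\tr[\g_{lab}\g_2\s kH_c]$ equals $-2(n+1)$, $2(3-n)$,
$-2(n+1)$ or $-2(n+5)$.  Hence
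\begin{equation}
V_q=-u\big[\tfrac12(n+1)^3+(1-n)(n^2+3n-2)\big].
\end{equation}
The gluon spin term gives $V_g=-8u\,I[w/\kappa^3]=-2u(n^2-1)$.

\subsection{Self-energy and sum}

Let $K=q+P$.  Through second order in $P$, the symmetrically ordered
self-energy is $-\frac14(n+1)\{\s K,(K^2)^{-\epsilon}\}$.  The two
adjacent propagators replace $\s K$ by $S(q)$.  The quark and gluon
spin terms of the subgraph are $\g_{3ab}P_aP_b$ times
$-(3-n)I[l_3/(\kappa l^2)]$ and $4I[l_3/\kappa^2]$.  With (\ref{basic})
and (\ref{rules}) this yields
\begin{equation}
U_s=-\tfrac12(n+1)\big[t+5(n-1)^2\big],\quad
U_q=-u(3-n)(1-n),\quad U_g=-4u(n+1).
\end{equation}

The sum $X=B+2V+U$ is
\begin{align}
X_s&=\tfrac1{12}(n+1)(-3n^4+43n^3-161n^2-15n-120),\nonumber\\
X_q&=\tfrac12u\,n(n-1)(15+6n-n^2),\qquad X_g=-2u\,n(n^2-1).
\end{align}
Let $\rho$ denote the combination (\ref{color}) divided by $t$.  Then
\begin{equation}
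\rho=\tfrac83C_F+(n-1)\big(\tfrac34C_F+\tfrac{21}{16}C_A\big)
+O(\epsilon^2).
\end{equation}
By (\ref{norm}), the $d$-dimensional coefficient of the bare operator
$O$ in (\ref{tree}) is multiplied by
\begin{equation}
\label{bare}
1+a_s\Big[\frac83C_F\Big(\frac1\epsilon-L\Big)
+\frac{23}{6}C_F-\frac{21}{8}C_A\Big].
\end{equation}

\section{RENORMALIZATION}
\label{sec:ren}

The evanescent operator $E$ appears at tree level, so its finite mixing
with $O$ must be included \cite{evan}.  Following \cite{KM}, I first
renormalize $\bar\psi N_{ab}P_aP_b\psi$ for an arbitrary Dirac matrix
$N_{ab}=-N_{ba}$, that is, with open indices.  Operators subtracted in
this way obey four-dimensional Dirac algebra.

The ultraviolet pole of this operator is $a_s/\epsilon$ times
\begin{align}
&\bar\psi\Big[-(C_F+2C_A)N_{ab}
 +\tfrac14\big(C_F-\tfrac12C_A\big)\g_\alpha\g_cN_{ab}\g_c\g_\alpha\Big]
 P_aP_b\psi\nonumber\\
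&\qquad+\big(\bar\psi N_{ab}\Xi_{ab}\psi+\text{mirror graph}\big).
\label{pole}
\end{align}
The first term comes from quark field renormalization and from
contracting the two quantum gluon fields in $\G_{ab}$.  The second
comes from gluon exchange between the quarks.  In the last term a gluon
from $\G_{ab}$ is absorbed by one quark.  With
$\G=\frac12\g_{ab}\G_{ab}$, its integrand is $-g^2$ times
\begin{equation}
C_F\frac{(P-k)_a}{(P-k)^2}\frac{\s k\g_b}{\kappa}
+\big(C_F-\tfrac12C_A\big)\frac{k_a\{\s k,\G\}\g_b}{2\kappa^3}
+\tfrac12C_A\frac{2k_a\G_{bc}\s k\g_c+\G_{ac}k_c\s k\g_b}{\kappa^3},
\end{equation}
antisymmetrized in $a,b$.  The piece with $\G_{ac}k_c$ arises from the
derivative acting on the gluon Wilson line.

The first term is taken at second order in symmetrically ordered $P$.
Its angular average is
$C_F(\{P_a,\s P\}\g_b+\g_{ab}P^2)/(12\kappa^2)$.  Let $\Phi_{ab}$ be
the antisymmetric part of $\g_a\g_c\G_{cb}$.  With $\s P\psi=0$, the
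three color factors multiply $1/\kappa^2$ times
\begin{equation}
\tfrac1{12}(\Phi_{ab}-\g_{ab}\G),\qquad
\tfrac14(\g_{ab}\G+3\Phi_{ab}-2\G_{ab}),\qquad
\tfrac14(2\G_{ab}-3\Phi_{ab}),
\end{equation}
so that
\begin{equation}
\Xi_{ab}=\tfrac12(C_F-C_A)\G_{ab}
-\big(\tfrac56C_F-\tfrac34C_A\big)\Phi_{ab}
-\big(\tfrac16C_F-\tfrac18C_A\big)\g_{ab}\G .
\end{equation}

I now contract (\ref{pole}) in $d$ dimensions.  Besides $O$ and $E$
I include $O_D=\bar\psi\g_4P^2\psi=-\bar\psi\g_{4ab}P_aP_b\psi$, whose
renormalization is unchanged by an anticommuting $\g_5$.  The
structures in (\ref{pole}) contain the physical operator with the
coefficients
\begin{equation}
\begin{array}{c|cccc}
 &\G_{ab}&\Phi_{ab}&\g_{ab}\G&\g_\alpha\g_cN\g_c\g_\alpha\\ \hline
O\to O&2&4&-6&(d-2)^2\\
E\to O&0&0&-(d-3)(d-4)&0\\
O_D\to O_D&2&2(d-2)&-(d-1)(d-2)&(d-6)^2
\end{array}
\end{equation}
The mirror graph doubles the $\Xi$ term.  Up to $O(\epsilon^2)$ the
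three residues are
\begin{align}
K_O&=-\tfrac83C_F-2\epsilon\big(C_F-\tfrac12C_A\big),\nonumber\\
K_E&=-2\epsilon\big(\tfrac13C_F-\tfrac14C_A\big),\nonumber\\
K_D&=-\tfrac83C_F-2\epsilon\big(-\tfrac83C_F+\tfrac94C_A\big).
\label{res}
\end{align}

The bare operator $O$ is thus $(1-\frac83C_Fa_s/\epsilon)\,O_{\MS}$, up
to a pole times $E$.  This cancels the pole in (\ref{bare}).  All terms
proportional to $E$ combine into a finite multiple of the renormalized
evanescent operator, whose matrix elements vanish.  What remains of the
bare $E$ is
\begin{equation}
\frac{a_s}{\epsilon}K_E\,O=a_s\big(-\tfrac23C_F+\tfrac12C_A\big)O .
\end{equation}
By (\ref{tree}) it enters with weight $-\frac34$ relative to $O$.  It
therefore adds $\frac12C_F-\frac38C_A$ to the constant in (\ref{bare}),
which gives (\ref{main}).

Finally, $O_{\MS}$ and $(O_D)_{\MS}$ differ from their open-index
versions by $a_s/\epsilon$ times the $O(\epsilon)$ terms in
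(\ref{res}).  With $\g_5$ restored, the open-index versions coincide.
Hence $\delta^2/\delta_D^2=1+a_s(K_O-K_D)/\epsilon$, which is
(\ref{conv}).

\section{SCALAR AND PSEUDOSCALAR CURRENTS}
\label{sec:scalar}

After $\g_5$ is anticommuted to the end of the quark line, both
vertices are unit matrices and the only operator is $O_D$.  For its
component along a unit vector $e$, the equations of motion are solved
by
\begin{equation}
\label{M1}
M_{ab}=(n+4)\delta_{ab}\s e-e_a\g_b-e_b\g_a+\frac{n+5}{n+1}\,\g_{abe}.
\end{equation}
This gives $\langle O_D\rangle=\nu\equiv(n+2)(n+5)$ and
$(4k_ak_b-\kappa\delta_{ab})M_{ab}=\xi\kappa\s e-8(k\cdot e)\s k$, with
$\xi=6-3n-n^2$.  For $e=q$ the tree graph is $t=4(n+2)$, so that
$t/\nu=\frac23$ at $n=1$.

I repeat the steps of Section~\ref{sec:loop} with $\g_1,\g_2\to1$ at
the vertices.  For the box they give
\begin{align}
B_s&=-(n+1)\,I\Big[\frac{\lambda(\xi-4-4\kappa)}{2\kappa^4}\Big]
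    =\tfrac1{12}\,n(n+1)^2(n+2)(5-n^2),\nonumber\\
B_q&=(3-n)(n+5)\,I\Big[\frac{(n-1)\lambda(1+\kappa)}{\kappa^4}
    +\frac{3(2-n)\lambda+2(n^2-4)k_3}{2\kappa^3}\Big]\nonumber\\
   &=\tfrac1{12}\,\nu\,n(n-1)(3-n)(13-5n),\nonumber\\
B_g&=-2\nu\,I[\lambda/\kappa^4]=\tfrac13\,\nu\,n(n^2-1).
\end{align}
The vertex numerator is $R=-\frac12(n+3)\lambda+(n-1)\g_{3k}$.  The
subgraph is $\frac12(n+1)(n+3)$ at zeroth order in $P$ and
$\frac14(n+1)(n^2+2n-7)P_3$ at first order.  Its second-order term
gives
\begin{equation}
I\Big[\frac{\frac12(n+1)(n+2)(n+3)\lambda\kappa+2(n+1)\lambda^3
-2(n-1)\lambda^2}{\kappa^4}\Big].
\end{equation}
With $\langle S_1P_3\rangle=-2(n+2)$ and
$\langle\g_{3ab}P_aP_b\rangle=-\nu$ one obtains
\begin{align}
V_s&=(n+1)(n+2)\Big[2(n+3)-\frac{n^2+2n-7}{2}
     +\frac{3n^3+12n^2-11n-12}{12}\Big],\nonumber\\
V_q&=-\tfrac14\nu(n-1)\big[(n+1)(n-2)+2(n-1)^2\big],\qquad
V_g=-\nu\,n(n+1),\nonumber\\
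U_s&=-\tfrac12(n+1)(n+2)\big[4+(n-1)^2\big],\nonumber\\
U_q&=\tfrac12\nu(3-n)(1-n),\qquad U_g=2\nu(n+1).
\end{align}
The sum is
\begin{equation}
\rho=\tfrac{26}{3}C_F+(n-1)\big(\tfrac{17}{2}C_F-\tfrac72C_A\big)
+O(\epsilon^2).
\end{equation}
Its pole is removed by renormalizing the two currents ($6C_F$) and
$O_D$ ($\frac83C_F$).  The finite part is $C_4^S$ in (\ref{scalar}).
At leading twist the same graphs give
$\rho=\frac14C_F(n+1)(n+2)(5-n)$ and hence $C_2^S$.  The relation
(\ref{ratio}) follows from
$r_V/r_S=-\frac43\,C_4^DC_2^S/(C_2C_4^S)$.

\section{CHECKS AND SIZE OF THE CORRECTIONS}
\label{sec:check}

The pole of (\ref{bare}) and the residue $K_O$ were computed
separately.  In both the $C_A$ terms cancel, and both reproduce the
anomalous dimension of \cite{SV,KUKY}.

At leading twist the graphs of Section~\ref{sec:loop} give
$\rho=\frac14C_F(n^2-1)(8-n)$, a factor $1-7C_Fa_s$.  Dividing by the
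finite renormalization $Z_5=1-4C_Fa_s$ of $A$ \cite{Larin}, one
recovers $C_2$.  After Fourier transformation, $C_2^S$ agrees with
Eq.~(29a) of \cite{Bali} for the lowest moment at $p\cdot z=0$.

To test the finite part of $C_4$ I have calculated it a second time.
Chiral symmetry allows one to replace the vertex $\g_2$ by an axial
current, represented by $Z_5\Sigma$.  The operator is then $O_D$,
projected by (\ref{M1}) with $e$ along axis 2, and no evanescent
operator occurs.  At $n=1$ every graph has the same value as in
Section~\ref{sec:loop}.  The derivatives with respect to $n$ at $n=1$
are $t'=-8$ and
\begin{equation}
\begin{array}{c|cccc|c}
 &B&V\ \text{(vector)}&V\ \text{(axial)}&U&\text{sum}\\ \hline
X_s'&2&-42&-12&16&-36\\
X_q'&8&-14&-20&6&-20\\
X_g'&48&-12&0&-16&20
\end{array}
\end{equation}
This gives $\rho=\frac83C_F+(n-1)(\frac{13}{6}C_F-\frac54C_A)$ and a
finite part $C_F+\frac52C_A$.  Multiplication by $Z_5$ reproduces
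(\ref{mainD}) for both color factors, without any use of the
$O(\epsilon)$ terms in (\ref{res}).

For illustration take $Q=\mu=2$~GeV and $\alpha_s=0.30$.  Then
$C_4=0.92$ and $C_4^D=1.08$.  For $\delta^2=0.17$~GeV$^2$ the
twist-four term in the bracket of (\ref{FF}) changes from $-0.038$ to
$-0.035$.  The effect on the form factor itself is thus small, below
the four-loop term of $C_2$ at this scale.

The effect on the extraction of $\delta^2$ is larger.  The two
definitions in (\ref{conv}), which a tree-level analysis cannot tell
apart, differ by 16\%.  The ratio (\ref{ratio}) is reduced in magnitude
by 17\%.  Tree-level fits to the vector and scalar channels in momentum
space should therefore disagree by about this amount.

Three limitations remain.  I have not calculated the terms of order
$\alpha_s\omega^2\Lambda^2/Q^2$, which involve further twist-four
operators.  Nor have I calculated the two-loop anomalous dimension of
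$O$, which is needed for next-to-leading evolution between widely
separated scales.  Finally, the value of $\delta^2$ depends on how the
divergent leading-twist series is summed \cite{renormalon}, so a test
of (\ref{ratio}) must use the same prescription in both channels.  Both
correlators have already been computed on the lattice \cite{GMN,Bali},
and such a test need not wait for double-tagged $e^+e^-$ data.

\end{document}
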